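# Tannakization of perfect stacks without Morita theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwanari proved that the tannakization of the ∞-category of perfect complexes on a pointed perfect derived stack is the loop group of the stack. The known proofs rest on Lurie's Morita theorem for symmetric monoidal ∞-categories, which already contains the affine case. We give a short proof that uses neither Morita theory nor monadicity. It consists of affine base change, the coaction of the regular representation, and the homotopy sequence of a fibration.

## 1. Introduction

### 1.1. The theorem

Let $R$ be a commutative ring spectrum. No connectivity is assumed anywhere. "Category" means ∞-category, a *tensor functor* is a symmetric monoidal functor, and $\mathrm{Map}^\otimes$ denotes the space of tensor functors.

A *prestack* over $R$ is a functor $Y$ from $\mathrm{CAlg}_R$ to possibly large spaces. The terminal prestack is $\operatorname{Spec}R$, and we write $p:Y\to\operatorname{Spec}R$ for the structure map. Put
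$$\mathrm{Mod}_Y=\lim_{\operatorname{Spec}A\to Y}\mathrm{Mod}_A .$$
This construction takes colimits of prestacks to limits. Let $\mathrm{Perf}_Y\subset\mathrm{Mod}_Y$ be the full subcategory of dualizable objects. As in [I], call $Y$ *perfect* if $\mathrm{Perf}_Y$ is small and $\mathrm{Ind}(\mathrm{Perf}_Y)\to\mathrm{Mod}_Y$ is an equivalence.

Let $x:\operatorname{Spec}R\to Y$ be a section of $p$. Assume it is *affine*, meaning that $\operatorname{Spec}A\times_Y\operatorname{Spec}R$ is affine for every $\operatorname{Spec}A\to Y$. The Čech nerve of $x$ is then a derived affine group scheme $G$, with
$$G(A)=\Omega\bigl(Y(A),x\bigr).$$

Let $\omega=x^*:\mathrm{Perf}_Y\to\mathrm{Perf}_R$. For $A\in\mathrm{CAlg}_R$ put
$$Z(A)=\mathrm{Map}^\otimes(\mathrm{Perf}_Y,\mathrm{Perf}_A),\qquad W(A)=\mathrm{Map}^\otimes(\mathrm{Perf}_R,\mathrm{Perf}_A).$$
The space $F(A)$ of *$R$-linear* tensor functors is the fibre over $A\otimes_R-$ in the sequence
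$$F(A)\xrightarrow{\ i\ }Z(A)\xrightarrow{\ r\ }W(A),\qquad r(H)=Hp^*. \tag{1}$$
It is pointed by $\omega_A=A\otimes_R\omega$. The automorphism group functor of the $R$-linear tensor functor $\omega$ is
$$\mathrm{Aut}_R(\omega)(A)=\Omega\bigl(F(A),\omega_A\bigr).$$
Requiring the functors to be exact would only discard other components. The *tannakization* of $\omega$ is the derived affine group scheme representing $\mathrm{Aut}_R(\omega)$. We do not assume that it exists.

Pullback, $y\mapsto y^*$, defines a map of pointed prestacks $f:Y\to F$.

**Theorem.** *Let $Y$ be a perfect prestack over $R$ with an affine section $x$. Then*
$$\Omega f:G\longrightarrow\mathrm{Aut}_R(\omega)$$
*is an equivalence of group-valued functors. Thus the tannakization of $\omega$ exists and is $G$. The same group represents the $R$-linear tensor automorphisms of $x^*:\mathrm{Mod}_Y\to\mathrm{Mod}_R$.*

This is the main theorem of Iwanari [I, Theorems 1 and 4.8], with slightly weaker hypotheses. His derived stacks are presented by affine groupoids and have affine diagonal, so all their sections are affine. Section 4.3 explains why automorphisms must be taken $R$-linearly, and describes the group obtained otherwise.

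### 1.2. Earlier proofs

Besides base change and the universal property of $\mathrm{Ind}$, Iwanari's proof uses two results.

* **Affineness.** The functor $x_*$ induces a symmetric monoidal equivalence between $\mathrm{Mod}_R$ and the category of $x_*R$-modules in $\mathrm{Mod}_Y$ [I, Lemma 4.5].
* **Lurie's Morita theorem.** For a presentably symmetric monoidal category $\mathcal C$, the functor $B\mapsto\mathrm{Mod}_B(\mathcal C)$ from $\mathrm{CAlg}(\mathcal C)$ to $\mathrm{CAlg}(\mathrm{Pr}^L)_{\mathcal C/}$ is fully faithful [HA, Corollary 4.8.5.21].

The same two results underlie Lurie's theorem that $y\mapsto y^*$ is fully faithful for spectral stacks with quasi-affine diagonal [L, Proposition 3.3.11]. That argument is the shortest earlier route I know to the Theorem. It is also the route of the recent analogues for Θ-categories, due to Nuiten–Toën [NT, Propositions 1.12–1.13] and Mundinger–Sahai [MS, Theorem A]. The refinements of Bhatt–Halpern-Leistner [BH] and Stefanich [St] concern the essential image of $y\mapsto y^*$.

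On this route the difficulty lies in the Morita theorem, which concludes the theory developed in [HA, §§4.8.3–4.8.5]. Its case $\mathcal C=\mathrm{Mod}_R$ already gives the Theorem for affine $Y$, on taking loops and restricting to perfect modules.

### 1.3. What is new

The proof below eliminates both results and does not reprove either. It never forms a category of modules inside $\mathrm{Mod}_Y$. It uses no Barr–Beck theorem, bar resolution, or relative tensor product of categories. Their place is taken by one natural transformation (Lemma 2) and the homotopy sequence of a fibration. No result of [I] is used. The proof exploits the section and dualizability, so it does not replace the more general theorems of [L] and [MS].

The transformation is the coaction $M\to M_{\mathrm{triv}}\otimes\mathcal O(G)$ from the classical proof of Tannaka reconstruction [Mi, Chapter X]. Constructing coactions from a monoidal section and the projection formula is an idea from Ayoub's weak Tannakian formalism [Ay, §1].

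The classical proof checks that two constructions are mutually inverse. For ∞-categories this would require all higher coherences. The new point is that no such check is needed: it suffices that one map of spaces be null-homotopic, by any homotopy at all. This step is inspired by the encode–decode method [UF, §8.9] and by Escardó's observation that retractions suffice to identify path spaces.

## 2. Standard facts

We use four general facts about categories.

**(S1) Lax functors.** A right adjoint of a tensor functor is lax symmetric monoidal, and the unit and counit are monoidal transformations [HA, Corollary 7.3.2.7]. Lax symmetric monoidal functors and monoidal transformations can be tensored pointwise, compatibly with composition with tensor functors [HA, Proposition 3.2.4.3, Example 3.2.4.4]. A commutative algebra may be viewed as a constant lax symmetric monoidal functor.

**(S2) Ind-extension.** Let $\mathcal C$ be a small symmetric monoidal category. Let $\mathcal D$ be a symmetric monoidal category with filtered colimits, preserved by $\otimes$ in each variable. Restriction identifies tensor functors $\mathrm{Ind}(\mathcal C)\to\mathcal D$ preserving filtered colimits with tensor functors $\mathcal C\to\mathcal D$ [HA, Proposition 4.8.1.10, Corollary 4.8.1.14].

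**(S3) Limits of adjunctions.** Let $u_j:\mathcal C_j\to\mathcal D_j$ be a map of diagrams of categories. Suppose the $u_j$ have right adjoints that commute with the transition functors, in the sense that the base change maps are invertible. Then $\lim u_j$ has a right adjoint, which commutes in the same sense with the projections [HA, Corollary 4.7.4.18].

**(S4) Duals.** A monoidal transformation $\theta$ between tensor functors is invertible on each dualizable object $M$. The inverse of $\theta_M$ is the transpose of $\theta_{M^\vee}$. This is [DM, Proposition 1.13], applied to the homotopy categories of dualizable objects.

## 3. The proof

An *augmentation* of a commutative algebra is a map of commutative algebras from it to the unit object.

**Lemma 1.** *The functor $x^*:\mathrm{Mod}_Y\to\mathrm{Mod}_R$ has a right adjoint $x_*$. Let $B=x_*R$, a commutative algebra by (S1). For each $A\in\mathrm{CAlg}_R$, the space*
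$$P(A)=\{(y,g)\ :\ y\in Y(A),\ \ g:y^*B\to A\text{ an augmentation}\}$$
*is contractible.*

*Proof.* For $y\in Y(A)$, write $\operatorname{Spec}A\times_Y\operatorname{Spec}R=\operatorname{Spec}A_y$. We have $Y=\operatorname{colim}_{(A,y)}\operatorname{Spec}A$, and colimits of prestacks commute with base change. Hence $\operatorname{Spec}R=\operatorname{colim}_{(A,y)}\operatorname{Spec}A_y$, and $x^*$ is the limit of the extension of scalars functors $\mathrm{Mod}_A\to\mathrm{Mod}_{A_y}$.

Their right adjoints are restriction of scalars. These commute with the transition functors, because $A'_{y'}=A'\otimes_AA_y$ for each map $(A,y)\to(A',y')$. By (S3), $x_*$ exists and the base change map
$$y^*B\longrightarrow A_y\otimes_Ay^*B\simeq A_y\otimes_Rx^*B\xrightarrow{\,1\otimes\varepsilon\,}A_y \tag{2}$$
is an equivalence. Here $\varepsilon:x^*B\to R$ is the counit.

The pair $(x,\varepsilon)$ defines a map $\operatorname{Spec}R\to P$ of prestacks over $Y$. Its base change along any $y$ is the map $\operatorname{Spec}A_y\to\operatorname{Spec}y^*B$ given by (2). So $P$ is equivalent to the terminal prestack $\operatorname{Spec}R$. ∎

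**Lemma 2.** *Let $H:\mathrm{Mod}_Y\to\mathcal D$ be a tensor functor to any symmetric monoidal category. If $H(B)$ has an augmentation $g$, then $H$ and $Hp^*x^*$ are equivalent as tensor functors on $\mathrm{Perf}_Y$.*

*Proof.* By (S1), the map $1\otimes\varepsilon:x^*(M\otimes B)\to x^*M$ and its adjoint
$$M\otimes B\longrightarrow x_*x^*M \tag{3}$$
are monoidal transformations in $M$. For dualizable $M$, the map (3) is an equivalence, since on maps out of any $N\in\mathrm{Mod}_Y$ it induces the composite
$$\mathrm{Map}(N,M\otimes B)\simeq\mathrm{Map}(M^\vee\otimes N,B)\simeq\mathrm{Map}(x^*M^\vee\otimes x^*N,R)\simeq\mathrm{Map}(x^*N,x^*M).$$

Put $e=p^*x^*$. Since $px=\mathrm{id}$, we have $x^*e\simeq x^*$ as tensor functors. The unit of the adjunction and the inverse of (3) at $eM$ give a monoidal transformation on $\mathrm{Perf}_Y$, the *coaction*
$$\rho:\ M\longrightarrow x_*x^*M\simeq x_*x^*eM\simeq eM\otimes B.$$
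The composite
$$H(M)\xrightarrow{\ H\rho\ }H(eM)\otimes H(B)\xrightarrow{\ 1\otimes g\ }H(eM)$$
is a monoidal transformation between tensor functors on $\mathrm{Perf}_Y$. By (S4) it is an equivalence. ∎

**Proof of the Theorem.** Tensor functors preserve dualizable objects. So, by perfectness and (S2), $Z(A)$ is also the space of tensor functors $\mathrm{Mod}_Y\to\mathrm{Mod}_A$ preserving filtered colimits. The same holds for $W(A)$ with $\mathrm{Mod}_R$ in place of $\mathrm{Mod}_Y$. This reduces the last assertion of the Theorem to the first. It also lets us evaluate any $H\in Z(A)$ on $B$.

The map $\Omega f$ is a homomorphism, natural in $A$. We may therefore fix $A$, drop it from the notation in (1), and prove that
$$f_*:\pi_nY(A)\to\pi_nF$$
is bijective for all $n\ge1$.

Let $q:E\to F$ be the fibration whose fibre over $H$ is the space $\mathrm{Map}_{\mathrm{CAlg}_A}(H(B),A)$ of augmentations. Let $T$ be its fibre over $\omega_A$, pointed by $A\otimes_R\varepsilon$.

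*Step 1.* The pullback of $q$ along $f$ is $P(A)\to Y(A)$. Its total space is contractible by Lemma 1, so its connecting map
$$\pi_nY(A)\xrightarrow{\ f_*\ }\pi_nF\xrightarrow{\ \partial\ }\pi_{n-1}T \tag{4}$$
is bijective. Here $\partial$ is the connecting map of $q$. It remains to show that $\partial$ is injective.

*Step 2.* The map $r$ in (1) has a pointed section $s$, given by $s(K)=Kx^*$. So $r$ is surjective on homotopy groups, and $i_*:\pi_nF\to\pi_nZ$ is injective.

*Step 3.* Put $\mathcal D=\mathrm{Fun}(E,\mathrm{Mod}_A)$, the limit of the constant $E$-indexed diagram with value $\mathrm{Mod}_A$. By the universal property of this limit, the map $iq:E\to Z$ is a single tensor functor $H:\mathrm{Mod}_Y\to\mathcal D$. By the definition of $E$, the algebra $H(B)$ has a tautological augmentation.

Lemma 2 gives $H\simeq Hp^*x^*$ on $\mathrm{Perf}_Y$. This is a homotopy
$$iq\ \simeq\ s\,r\,i\,q:\ E\longrightarrow Z.$$
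Since $ri$ is null-homotopic, so is $iq$. A freely null-homotopic map is trivial on $\pi_n$ for $n\ge 1$, so the homotopy need not respect base points. By Step 2, $q_*:\pi_nE\to\pi_nF$ is trivial.

The nonempty fibres of $\partial$ are the cosets of $q_*\pi_nE$, also when $n=1$. Hence $\partial$ is injective. Since the composite (4) is bijective, $f_*$ is bijective. ∎

## 4. Complements

### 4.1. Bar constructions

Let $Q$ be any augmented commutative $R$-algebra. Then $Y=\operatorname{Spec}Q$ is perfect, and the Theorem identifies the tannakization of $\mathrm{Perf}_Q\to\mathrm{Perf}_R$ with the bar construction $\operatorname{Spec}(R\otimes_QR)$.

Quotients of affine derived schemes by affine algebraic groups in characteristic zero have affine diagonal and are perfect. As in [I], we quote this from [BFN, 3.19, 3.22]. For these quotients the Theorem gives the equivariant bar construction. These are the two cases of [I, Corollary 4.9].

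### 4.2. The universal property

The universal property of the tannakization also follows. Let $K$ be a derived affine group scheme over $R$. Its category of perfect representations is
$$\mathrm{Perf}_{\mathsf BK}=\lim_{[n]\in\Delta}\mathrm{Perf}_{K^n}.$$
So the space of $R$-linear tensor lifts of $\omega$ to this category is the space of pointed maps of prestacks $\mathsf BK\to F$. This is the space of homomorphisms $K\to\Omega F\simeq G$.

### 4.3. The role of linearity

Section 4 of [I] regards $\mathrm{Perf}_Y$ as an $R$-linear category, but the definition of the automorphism functor in §3.3 of the arXiv text does not mention linearity. Our proof also settles the reading in which linearity is dropped.

Put $\mathrm{Aut}(\omega)=\Omega Z$ and $\Gamma_R=\Omega W$. The group $\Gamma_R$ depends only on $R$. Looping the split sequence (1) and applying the Theorem gives the following.

**Corollary.** *Under the hypotheses of the Theorem, there is a split fibre sequence of group-valued functors*
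$$G\longrightarrow\mathrm{Aut}(\omega)\longrightarrow\Gamma_R .$$
*In particular, $G\to\mathrm{Aut}(\omega)$ is an equivalence if and only if $\Gamma_R$ is trivial. In that case $\mathrm{Aut}(\omega)\simeq\mathrm{Aut}_R(\omega)$.*

So, for a given $R$, the statement without linearity either coincides with the Theorem or fails already for $Y=\operatorname{Spec}R$.

The second case occurs. Take $A=\mathbb Q\oplus\Sigma\mathbb Q$ and apply the Corollary over $\mathbb Q$ to $\operatorname{Spec}\mathbb Q[t]$, pointed at $t=0$. Its space of $A$-points is $\Omega^\infty A$, so we obtain an injection
$$\mathbb Q=\pi_1A\ \hookrightarrow\ \pi_1\mathrm{Map}^\otimes(\mathrm{Perf}_{\mathbb Q[t]},\mathrm{Perf}_A)=\pi_0\Gamma_{\mathbb Q[t]}(A).$$
Thus $\Gamma_{\mathbb Q[t]}$ is nontrivial, and over a general base the theorem must be read $R$-linearly, as we have stated it.
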